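\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Short proofs of four Takigiku--Tsuchioka conjectures]
{Short proofs of four Takigiku--Tsuchioka conjectures by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takigiku and Tsuchioka conjectured seven Rogers--Ramanujan type identities
for level $2$ principal characters of $A_{13}^{(2)}$ and an infinite family
for $A_{6n+3}^{(2)}$. Wang recently proved all of them, using identities for
Warnaar's refined $q$-trinomial coefficients and the Bailey lattice. We give
shorter proofs that need neither. Apart from classical single-sum
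evaluations and the $q$-Pascal rule, we use only the reflection symmetries of
the coefficients in the quintuple product identity.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec-intro}

The prototypes of the identities in this paper are the Rogers--Ramanujan
identities \cite{Rogers,Schur}
\[
 \sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n}=\frac1{(q,q^4;q^5)_\infty},\qquad
 \sum_{n\ge0}\frac{q^{n^2+n}}{(q;q)_n}=\frac1{(q^2,q^3;q^5)_\infty}.
\]
As usual $0<|q|<1$, $(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k)$, and
$(x_1,\dots,x_m;q)_n$ is the product of the $(x_i;q)_n$. Gordon
\cite{Gordon}, Andrews \cite{Andrews74} and Bressoud \cite{Bressoud}
extended these identities to higher moduli. The resulting multisums are now
usually treated by iterating Bailey's lemma \cite{Bailey,Andrews84,Paule},
or with the Bailey lattice \cite{AAB}.

Lepowsky and Milne \cite{LM} recognized the two products as principal
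characters of $A_1^{(1)}$, and Lepowsky and Wilson \cite{LW} explained the
sums by vertex operators. Their work suggests that the principal characters
of other affine Lie algebras should have similar sum sides. At level $2$ of
$A_{2\ell-1}^{(2)}$, examples include some of the Kanade--Russell identities
modulo $12$ ($\ell=5$; see \cite{KR,BJM,Rosengren}) and Nandi's identities
modulo $14$ ($\ell=6$; see \cite{Nandi,TT24}). To describe the characters in
question, put
\[
 \mathcal Q(x;q)=(-x,-q/x,q;q)_\infty(qx^2,q/x^2;q^2)_\infty
\]
and $\Lambda'_m=\delta_{m,1}\Lambda_0+\Lambda_m$ for $1\le m\le\ell$. Then
\cite[\S1.2]{TT26}
\begin{equation}\label{character}
 \chi_{A_{2\ell-1}^{(2)}}(\Lambda_m')
 =\frac{\mathcal Q(q^m;q^{2\ell+2})}{(q^2;q^2)_\infty}.
\end{equation}
For $\ell=7$ we abbreviate this character to $\chi_m$, so that
\begin{align*}
 \chi_m&=1/(q^m,q^{16-m},q^4,q^6,q^8,q^{10},q^{12};q^{16})_\infty &&(m=1,7),\\
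 \chi_m&=1/(q^m,q^{16-m},q^2,q^4,q^8,q^{12},q^{14};q^{16})_\infty &&(m=3,5).
\end{align*}

In \cite[\S6]{TT21}, Takigiku and Tsuchioka introduced the series
\begin{align*}
 F_1(a,b,c)&=\sum_{i,j,k\ge0}(-1)^k
 \frac{q^{4\binom i2+2\binom j2+4\binom k2+2ij+4ik+4jk+ai+bj+ck}}
 {(q;q)_i(q^2;q^2)_j(q^4;q^4)_k},\\
 F_2(a,b,c)&=\sum_{i,j,k\ge0}(-1)^j
 \frac{q^{\binom i2+2\binom j2+16\binom k2+2ij+4ik+4jk+ai+bj+ck}}
 {(q;q)_i(q^2;q^2)_j(q^4;q^4)_k},\\
 F_3(a,b,c,d)&=\sum_{i,j,k,l\ge0}(-1)^k
 \frac{q^{2\binom i2+4\binom j2+2\binom k2+16\binom l2
 +2(i+2j)(k+2l)+2ij+4kl+ai+bj+ck+dl}}
 {(q;q)_i(q^2;q^2)_j(q^2;q^2)_k(q^4;q^4)_l},
\end{align*}
and conjectured the first three theorems below. They conjectured the fourth
in \cite{TT26}. All four were first proved by Wang \cite{Wang}.

\begin{theorem}[{\cite[Conjecture 6.1]{TT21}}]\label{thm-1}
We have
\[
 F_1(2,2,2)=\chi_3,\qquad F_1(4,2,6)=\chi_5,\qquad F_1(6,4,6)=\chi_7.
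\]
\end{theorem}

\begin{theorem}[{\cite[Conjecture 6.2]{TT21}}]\label{thm-2}
We have\footnote{The last series is misprinted as $F_2(3,3,6)$ in the
statement of \cite[Theorem 1.2]{Wang}. The proof given there treats
$F_2(3,3,16)$.}
\[
 F_2(1,3,12)=\chi_1,\qquad F_2(1,1,8)=\chi_3,\qquad F_2(3,3,16)=\chi_7.
\]
\end{theorem}

\begin{theorem}[{\cite[Conjecture 6.3]{TT21}}]\label{thm-3}
We have $F_3(1,5,1,12)=\chi_5$.
\end{theorem}

\begin{theorem}[{\cite[Conjecture 1.3]{TT26}}]\label{thm-4}
Let $n\ge1$ and $0\le b\le2n$ be integers. With $d=i+3j+3k$ and
$L_r=\ell_r+\dots+\ell_{2n}$, put
\begin{align*}
 Q_n&=nd^2+2\sum_{r=1}^{2n}L_r^2+2d\sum_{r=1}^{2n}L_r+2iL_{2n},\\
 R_{n,b}&=(b+2)i+(3b+2)j+(3b+4)k+2\sum_{r=2n+1-b}^{2n}L_r.
\end{align*}
Then
\begin{equation}\label{multisum}
 \sum_{i,j,k,\ell_1,\dots,\ell_{2n}\ge0}
 \frac{q^{Q_n+R_{n,b}}}
 {(q^2;q^2)_i(q^6;q^6)_j(q^6;q^6)_k\prod_{r=1}^{2n}(q^2;q^2)_{\ell_r}}
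 =\frac{\mathcal Q(q^{n+b+2};q^{6n+6})}{(q^2;q^2)_\infty},
\end{equation}
which is the character $\chi_{A_{6n+3}^{(2)}}(\Lambda'_{n+2+b})$.
\end{theorem}

Wang's proofs are the only earlier ones that we know. For
Theorems~\ref{thm-1}--\ref{thm-3} he starts from three polynomial identities
that Warnaar \cite{Warnaar} obtained from his theory of refined
$q$-trinomial coefficients. From these he constructs seven Bailey pairs,
which he inserts into several forms of Bailey's lemma. For
Theorem~\ref{thm-4} he extracts two more Bailey pairs from a double sum
identity and applies the Bailey lattice.

Our proofs are shorter, and they assume only the classical formulas
\eqref{euler}--\eqref{quintuple} and the $q$-Pascal rule. For
Theorems~\ref{thm-1}--\ref{thm-3}, we observe that all the polynomials
needed belong to a single family $\Psi_s(a,b)$ with two reflection
symmetries. These symmetries close the $q$-Pascal rule into first order
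recurrences, so an easy induction replaces Warnaar's theory. Each of the
seven series then becomes a single sum over $\Psi$, which one lemma
evaluates. For Theorem~\ref{thm-4}, we observe that the innermost sum is
itself one step of a Bailey chain, applied to a sequence that comes straight
from Euler's identity. One of the same reflections then does the work of the
Bailey lattice.

Several ingredients are not ours. The regroupings of the series at the start
of each proof, the polynomials $P_n$ and $D_n$, and the generating function
\eqref{B-product} are taken from \cite{Wang}. Lemmas~\ref{lem-P} and
\ref{lem-D} are variants of the polynomial identities in \cite{Wang} and
\cite{Warnaar}; what we add is a direct proof. Proof by matching recurrences
goes back to Schur \cite{Schur}, and Andrews, Schilling and Warnaar
\cite[\S5.2]{ASW} combine it with reflections for a related set of sums.
Lemmas~\ref{lem-kernel} and \ref{lem-chain}(i) are cases of Bailey's lemma,
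reproved here in a few lines. Lemma~\ref{lem-chain}(ii) adapts the device of
\cite[\S3]{ASW} for bypassing the Bailey lattice; see also Paule
\cite{Paule}.

Section~\ref{sec-pre} contains the classical formulas and the polynomial
identities. Theorems~\ref{thm-1}--\ref{thm-3} are proved in
Section~\ref{sec-triple}. Theorem~\ref{thm-4} is proved in
Section~\ref{sec-multi}, which uses only
\eqref{euler}--\eqref{vandermonde}.

\section{Preliminaries}\label{sec-pre}

From now on
\[
 p=q^2,\qquad (x)_n=(x;p)_n,\qquad
 \qbin Nk=\frac{(p)_N}{(p)_k(p)_{N-k}}\quad(N\ge0),
\]
and $1/(p)_k$ is $0$ unless $k$ is a nonnegative integer. The quantities
$1/(p)_k$ and $\qbin Nk$ are uniformly bounded, so all the series that we
rearrange converge absolutely.

\subsection{Classical $q$-series identities}
We use Euler's identities, the $q$-binomial theorem and the
${}_1\phi_1$ sum \cite[(II.1)--(II.3), (II.5)]{GR}. They hold in any base,
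with $|z|<1$ in the first and third:
\begin{gather}
 \sum_{k\ge0}\frac{z^k}{(p)_k}=\frac1{(z)_\infty},\qquad
 \sum_{k\ge0}\frac{p^{\binom k2}z^k}{(p)_k}=(-z)_\infty,\qquad
 \sum_{k\ge0}\frac{(x)_kz^k}{(p)_k}=\frac{(xz)_\infty}{(z)_\infty},
 \label{euler}\\
 \sum_{k\ge0}\frac{(x)_k\,p^{\binom k2}(-y/x)^k}{(p)_k(y)_k}
 =\frac{(y/x)_\infty}{(y)_\infty}.\label{cauchy}
\end{gather}
Let $(\eta_r)_{r\in\Z}$ be the sequence of period $6$ with
$(\eta_0,\dots,\eta_5)=(1,1,0,-1,-1,0)$. The quintuple product identity
\cite[Theorem 1.3.17]{Berndt} reads
\begin{equation}\label{quintuple}
 \mathcal Q(x;q)=\sum_{k\in\Z}(-1)^kq^{k(3k-1)/2}(x^{3k}+x^{1-3k})
 =\sum_{r\in\Z}\eta_r\,q^{r(r-1)/6}x^r .
\end{equation}
The two reflections on which our proofs rest are
\begin{equation}\label{reflections}
 \eta_{1-r}=\eta_r,\qquad \eta_{-2-r}=-\eta_r.
\end{equation}

For integers $K,c\ge0$, the case $x=p^{-K}$, $y=p^{c+1}$ of \eqref{cauchy}
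is
\begin{equation}\label{vandermonde}
 \sum_{k=0}^K\frac{p^{k(k+c)}}{(p)_{K-k}(p)_k(p)_{k+c}}
 =\frac1{(p)_K(p)_{K+c}}.
\end{equation}
Three further cases involve the weights
\[
 \lambda_n=\frac{(-1)^nq^{n^2}(-q^{2n+1};q)_\infty}{(p)_n},\qquad
 \mu_n=\frac{q^{n^2+n}(q^{4n+6};q^4)_\infty}{(p)_n},\qquad
 \nu_n=\frac{q^{n^2+n}(q^{4n+2};q^4)_\infty}{(1+p^n)(p)_n}.
\]

\begin{lemma}\label{lem-kernel}
For every $r\in\Z$,
\begin{gather*}
 \sum_{n\ge0}\lambda_n\qbin{2n}{n-r}=\frac{(-1)^rq^{r^2}}{(p)_\infty},\qquad
 \sum_{n\ge0}\mu_n\qbin{2n+1}{n-r}=\frac{q^{r^2+r}}{(p)_\infty},\\
 \sum_{n\ge0}\nu_n\qbin{2n}{n-r}=\frac{q^{r^2+r}}{(1+p^r)(p)_\infty}.
\end{gather*}
\end{lemma}

\begin{proof}
In the three cases take $(\rho,e)=(q,0)$, $(-p,1)$ and $(-1,0)$
respectively, and let $z=-p^{e+1}/\rho$. By the identities
$(p)_{2n}=(q;q)_{2n}(-q;q)_{2n}=(q^2;q^4)_n(q^4;q^4)_n$ and
$(-q;q)_\infty(q;q^2)_\infty=1$, the weight equals
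$(\rho)_np^{\binom n2}z^n/\big((\rho)_\infty(p)_{2n+e}\big)$. Both sides of
each formula are invariant under $r\mapsto-r-e$, so we may assume $r\ge0$.
Putting $n=r+k$ and applying \eqref{cauchy} with $x=\rho p^r$ and
$y=p^{2r+e+1}$, we get
\[
 \frac1{(\rho)_\infty}\sum_{n\ge r}
 \frac{(\rho)_n\,p^{\binom n2}z^n}{(p)_{n-r}(p)_{n+r+e}}
 =\frac{p^{\binom r2}z^r}{(p)_\infty}\cdot
 \frac{(p^{r+e+1}/\rho)_\infty}{(\rho p^r)_\infty}.
\]
The last quotient is $1$, $1$ and $1/(1+p^r)$ in the three cases.
\end{proof}

\subsection{A family of finite sums of Gaussian polynomials}
For integers $a,b,s$ with $a+b\ge0$ and $s\equiv1\pmod3$, define
\[
 \Psi_s(a,b)=\sum_{r\in\Z}(-1)^{sr}\eta_r\,q^{r(5r+s)/3}\qbin{a+b}{a-r}.
\]
The $q$-Pascal rule
$\qbin Nk=\qbin{N-1}k+p^{N-k}\qbin{N-1}{k-1}
=\qbin{N-1}{k-1}+p^k\qbin{N-1}k$ gives, for $a+b\ge1$,
\begin{align}
 \Psi_s(a,b)&=\Psi_s(a,b-1)+p^b\,\Psi_{s+6}(a-1,b),\label{P1}\\
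 \Psi_s(a,b)&=\Psi_s(a-1,b)+p^a\,\Psi_{s-6}(a,b-1).\label{P2}
\end{align}
Replacing $r$ by $1-r$ or by $-2-r$, and using \eqref{reflections} and
$\qbin Nk=\qbin N{N-k}$, gives
\begin{align}
 \Psi_s(a,b)&=(-1)^sq^{(s+5)/3}\,\Psi_{-10-s}(b+1,a-1),\label{R1}\\
 \Psi_s(a,b)&=-q^{(20-2s)/3}\,\Psi_{20-s}(b-2,a+2).\label{R2}
\end{align}
In particular, two of the sums equal their own negatives, and so
\begin{equation}\label{zero}
 \Psi_{-5}(n+1,n)=\Psi_{10}(n-1,n+1)=0\qquad(n\ge0).
\end{equation}
We shall match $\Psi_s$ with the first of the following polynomials when $s$
is even, and with the second when $s$ is odd:
\[
 P_n(x)=\sum_{\substack{i,j\ge0\\ i+j=n}}
 \frac{(p)_n\,q^{i^2-i}x^i}{(q;q)_i(p)_j},\qquad
 D_n(x)=\sum_{\substack{j,k\ge0\\ j+2k=n}}
 \frac{(p)_n\,q^{4k^2}x^k}{(p)_j(q^4;q^4)_k}.
\]

\begin{lemma}\label{lem-P}
For $n\ge0$,
\begin{gather*}
 (1+p^n)P_n(1)=\Psi_{-2}(n,n)+\Psi_4(n,n),\\
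 P_n(q^2)=\Psi_4(n,n+1),\qquad p^nP_n(q^2)=\Psi_{10}(n,n+1).
\end{gather*}
\end{lemma}

\begin{proof}
Put $u_n=\Psi_{-2}(n,n)$ and $v_n=\Psi_4(n,n)$, so that $u_0=v_0=1$. By
\eqref{P1}, \eqref{P2} and \eqref{zero},
\begin{equation}\label{v-odd}
 \Psi_4(n,n+1)=v_n,\qquad \Psi_{10}(n,n+1)=p^nv_n.
\end{equation}
By \eqref{P2} and \eqref{R1},
\[
 \Psi_{-2}(n+1,n)=u_n+p^{n+1}\Psi_{-8}(n+1,n-1)=(1+q^{2n+1})u_n.
\]
Applying \eqref{P1} to $u_n$ and \eqref{P2} to $v_n$ now gives, for $n\ge1$,
\begin{equation}\label{uv}
 u_n=(1+q^{2n-1})u_{n-1}+p^nv_{n-1},\qquad
 v_n=v_{n-1}+p^n(1+q^{2n-1})u_{n-1}.
\end{equation}

We check that $P_n(q)$ and $P_n(q^2)$ also satisfy \eqref{uv}. For $n\ge1$,
cancelling the factor $1-q^i$, respectively $1-p^j$, in each term shows that
\begin{align*}
 P_n(x)-P_n(xq)&=x(1-p^n)P_{n-1}(xq^2),\\
 P_n(xq^2)-p^nP_n(x)&=(1-p^n)P_{n-1}(xq^2).
\end{align*}
Write $U=(1+q^{2n-1})P_{n-1}(q)$ and $V=P_{n-1}(q^2)$. At $x=1$ the two
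relations say that
\begin{equation}\label{x=1}
 P_n(q)=P_n(1)-(1-p^n)V,\qquad P_n(q^2)=p^nP_n(1)+(1-p^n)V.
\end{equation}
At $x=1/q$, adding $p^n$ times the first to the second gives
$P_n(q)=p^nP_n(1)+(1-p^n)U$. Comparing the two expressions for $P_n(q)$, we
find $P_n(1)=U+V$. Hence $P_n(q)=U+p^nV$ and $P_n(q^2)=V+p^nU$, which is
\eqref{uv}.

As $P_0=1$, it follows that $u_n=P_n(q)$ and $v_n=P_n(q^2)$. The first
assertion is trivial for $n=0$, and is otherwise the sum of the equations
\eqref{x=1}. The other two are \eqref{v-odd}.
\end{proof}

\begin{lemma}\label{lem-D}
Put $h_n=\Psi_7(n-1,n+1)$. Then $h_0=0$, and for $n\ge0$,
\begin{align*}
 D_n(1)&=\Psi_1(n,n),& p^nD_n(1)&=\Psi_{-5}(n,n),\\
 (1-p^{n+1})D_n(q^4)&=h_{n+1},& D_n(q^4)+p^nh_n&=\Psi_7(n,n).
\end{align*}
\end{lemma}

\begin{proof}
Put $f_n=\Psi_1(n,n)$ and $g_n=\Psi_7(n,n+1)$. We have $f_0=1$, and $h_0=0$
because $\eta_{-1}=0$. By \eqref{P2} and \eqref{zero},
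$f_{n+1}=\Psi_1(n,n+1)$. By \eqref{R2},
$\Psi_{13}(a,b)=-p^{-1}\Psi_7(b-2,a+2)$. Thus \eqref{P2} applied to $g_n$,
and \eqref{P1} applied to $\Psi_1(n,n+1)$ and to $h_{n+1}$, give
\begin{equation}\label{fgh}
 g_n=h_n+p^nf_n,\qquad f_{n+1}=f_n+p^{n+1}h_n,\qquad
 h_{n+1}=(1-p^{n+1})g_n.
\end{equation}
These recurrences determine all three sequences from $f_0$ and $h_0$.

They are also satisfied by $D_n(1)$, $D_n(q^4)$ and
\[
 H_n=\sum_{\substack{j,k\ge0\\ j+2k=n-1}}
 \frac{(p)_n\,q^{4k^2+4k}}{(p)_j(q^4;q^4)_k}
\]
in place of $f_n$, $g_n$ and $h_n$. The third recurrence is clear. The first
follows from $q^{4k}-p^n=q^{4k}(1-p^j)$ for $j+2k=n$. For the second,
\[
 D_{n+1}(1)-D_n(1)=\sum_{j+2k=n+1}
 \frac{(p)_n\,q^{4k^2}(p^j-p^{n+1})}{(p)_j(q^4;q^4)_k}=p^{n+1}H_n,
\]
since here $p^j-p^{n+1}=p^{n+1}q^{-4k}(1-q^{4k})$. As $D_0=1$ and $H_0=0$,
we conclude that $f_n=D_n(1)$ and $g_n=D_n(q^4)$. This proves the two
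identities on the left.

The two on the right follow from \eqref{P1} and \eqref{zero}. Indeed
$\Psi_{-5}(0,0)=1$, and
\begin{gather*}
 \Psi_{-5}(n+1,n+1)=p^{n+1}\Psi_1(n,n+1)=p^{n+1}f_{n+1},\\
 g_n=\Psi_7(n,n)+p^{n+1}\Psi_{13}(n-1,n+1)=\Psi_7(n,n)-p^nh_n.\qedhere
\end{gather*}
\end{proof}

\section{The triple and quadruple sum identities}\label{sec-triple}

By \eqref{character} and \eqref{quintuple},
\[
 \chi_m=\frac1{(p)_\infty}\sum_{r\in\Z}\eta_r\,q^{r(8r+3m-8)/3}.
\]
Insert the definition of $\Psi_s$ in each of the following sums, and sum over
$n\ge0$ by Lemma~\ref{lem-kernel}. This yields
\begin{align}
 \sum_n\lambda_n\Psi_s(n,n)&=\chi_{(s+8)/3}&&(s=-5,1,7),\label{sum-l}\\
 \sum_n\lambda_nh_n&=-q\chi_7,\label{sum-h}\\
 \sum_n\mu_n\Psi_s(n,n+1)&=\chi_{(s+11)/3}&&(s=4,10),\label{sum-m}\\
 \sum_n\nu_n\big(\Psi_{-2}(n,n)+\Psi_4(n,n)\big)&=\chi_3.\label{sum-n}
\end{align}
In \eqref{sum-h} the lemma is used with $r+1$ in place of $r$. In
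\eqref{sum-n} its denominator $1+p^r$ cancels, because
$q^{r(5r-2)/3}+q^{r(5r+4)/3}=q^{r(5r-2)/3}(1+p^r)$. It remains to recognize
the series $F_i$ in these formulas.

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Put $n=i+j$ and sum over $k$ by \eqref{euler}. We obtain
\[
 F_1(a,b,c)=\sum_{n\ge0}
 \frac{q^{n^2+(b-1)n}(q^{4n+c};q^4)_\infty}{(p)_n}\,P_n(q^{a-b}).
\]
Hence $F_1(2,2,2)$, $F_1(4,2,6)$ and $F_1(6,4,6)$ are respectively
\[
 \sum_n\nu_n(1+p^n)P_n(1),\qquad \sum_n\mu_nP_n(q^2),\qquad
 \sum_n\mu_np^nP_n(q^2).
\]
By Lemma~\ref{lem-P}, \eqref{sum-n} and \eqref{sum-m}, these equal $\chi_3$,
$\chi_5$ and $\chi_7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Put $n=j+2k$ and sum over $i$ by \eqref{euler}. We obtain
\[
 F_2(a,b,c)=\sum_{n\ge0}
 \frac{(-1)^nq^{n^2+(b-1)n}(-q^{2n+a};q)_\infty}{(p)_n}\,D_n(q^{c-2b-6}).
\]
By Lemma~\ref{lem-D} and \eqref{sum-l},
\[
 F_2(1,3,12)=\sum_n\lambda_np^nD_n(1)=\chi_1,\qquad
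 F_2(1,1,8)=\sum_n\lambda_nD_n(1)=\chi_3.
\]
Lemma~\ref{lem-D} also gives
\begin{equation}\label{shift}
 \lambda_{n+1}h_{n+1}
 =-\frac{(-1)^nq^{(n+1)^2}(-q^{2n+3};q)_\infty}{(p)_n}\,D_n(q^4).
\end{equation}
Since $h_0=0$, it follows from \eqref{sum-h} that
$F_2(3,3,16)=-q^{-1}\sum_n\lambda_nh_n=\chi_7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3}]
Put $m=i+2j$ and $n=k+2l$. The exponent of $q$ in $F_3(1,5,1,12)$ becomes
\[
 \binom m2+(2n+1)m+\Big(\binom i2+2j\Big)+n^2+(4l^2+4l).
\]
By \eqref{euler},
\[
 \sum_{i,j\ge0}\frac{q^{\binom i2+2j}z^{i+2j}}{(q;q)_i(q^2;q^2)_j}
 =\frac{(-z;q)_\infty}{(q^2z^2;q^2)_\infty}
 =\frac{1-z^2}{(z;q)_\infty}
 =\sum_{m\ge0}\frac{z^m-z^{m+2}}{(q;q)_m}.
\]
For fixed $n$, the sum over $i$ and $j$ is obtained from this by replacing
each power $z^m$ with $q^{\binom m2+(2n+1)m}$. By \eqref{euler} again, it
equals $(-q^{2n+1};q)_\infty-q^{4n+3}(-q^{2n+3};q)_\infty$. The sum over
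$k+2l=n$ is $(-1)^nq^{n^2}D_n(q^4)/(p)_n$. Using \eqref{shift} and $h_0=0$,
we get
\[
 F_3(1,5,1,12)=\sum_{n\ge0}\big(\lambda_nD_n(q^4)+p^{n+1}\lambda_{n+1}h_{n+1}\big)
 =\sum_{n\ge0}\lambda_n\big(D_n(q^4)+p^nh_n\big).
\]
By Lemma~\ref{lem-D} and \eqref{sum-l}, this is
$\sum_n\lambda_n\Psi_7(n,n)=\chi_5$.
\end{proof}

\section{The multisum identity}\label{sec-multi}

Fix a square root of $q$. For $\delta\in\{0,1\}$ and integers $t,u,m$ and
$M\ge0$, put
\[
 T_\delta(M,m)=\frac1{(p)_{(M-m)/2}\,(p)_{(M+m)/2+\delta}},\qquad
 \beta^\delta_{t,u}(M)=\sum_{m\in\Z}\eta_m\,q^{tm^2/2+um}\,T_\delta(M,m).
\]
By our convention $T_\delta(M,m)=0$ unless $m\equiv M\pmod2$, and the sum is
finite. Note that $T_\delta(M,m)$ is invariant under $m\mapsto-m-2\delta$.
Let $S_\delta$ be the operator on sequences given by
\[
 (S_\delta f)(N)=\sum_{M\ge0}\frac{q^{M^2/2+\delta M}}{(p)_{(N-M)/2}}\,f(M)
 \qquad(N\ge0).
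\]

\begin{lemma}\label{lem-chain}
We have \textup{(i)} $S_\delta\beta^\delta_{t,u}=\beta^\delta_{t+1,u+\delta}$
and \textup{(ii)} $\beta^0_{t,t-1}=\beta^1_{t,t-1}$.
\end{lemma}

\begin{proof}
(i) Since $\eta_{-1}=0$, it is enough to show for $m\ne-1$ that
\[
 \sum_{M\ge0}\frac{q^{M^2/2+\delta M}}{(p)_{(N-M)/2}}\,T_\delta(M,m)
 =q^{m^2/2+\delta m}\,T_\delta(N,m).
\]
Both sides are invariant under $m\mapsto-m-2\delta$, so we may assume
$m\ge0$. Both sides then vanish unless $N=m+2K$ for an integer $K\ge0$. In
that case the substitution $M=m+2k$ turns the identity into
\eqref{vandermonde} with $c=m+\delta$.

(ii) We have $T_1(M,m)-T_0(M,m)=q^{M+m+2}\,T_1(M,m)$, and hence
\[
 \beta^1_{t,t-1}(M)-\beta^0_{t,t-1}(M)
 =q^{M+2}\sum_{m\in\Z}\eta_m\,q^{tm(m+2)/2}\,T_1(M,m).
\]
The summand changes sign under $m\mapsto-2-m$, so the sum is zero.
\end{proof}

The innermost part of the series in \eqref{multisum} will be
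\[
 B(M)=\sum_{\substack{i,j,k,h\ge0\\ i+3j+3k+2h=M}}
 \frac{p^{ih+i+j+2k}}{(p)_i(p^3;p^3)_j(p^3;p^3)_k(p)_h}.
\]

\begin{lemma}\label{lem-seed}
We have $B=S_1\beta^0_{1,0}$.
\end{lemma}

\begin{proof}
Let $|x|<1$ and $\zeta=e^{\pi\sqrt{-1}/3}$. Summing over $i,j,k$ and then
over $h$ by \eqref{euler}, we find
\begin{equation}\label{B-product}
\begin{split}
 \sum_{M\ge0}B(M)x^M
 &=\frac1{(px^3,p^2x^3;p^3)_\infty(px)_\infty}
   \sum_{h\ge0}\frac{(px)_h\,x^{2h}}{(p)_h}\\
 &=\frac{(p^3x^3;p^3)_\infty}{(px)_\infty(x^2)_\infty}
 =\frac{(-\zeta px)_\infty(-\zeta^{-1}px)_\infty}{(x^2)_\infty}.
\end{split}
\end{equation}
By \eqref{euler}, with $M=i+j$ and $m=i-j$, the last numerator is
\[
 \sum_{i,j\ge0}\frac{\zeta^{i-j}q^{i^2+i+j^2+j}x^{i+j}}{(p)_i(p)_j}
 =\sum_{M\ge0}q^{M^2/2+M}x^M\sum_{m\in\Z}\zeta^mq^{m^2/2}\,T_0(M,m).
\]
Now $q^{m^2/2}T_0(M,m)$ is even in $m$, and
$\zeta^m+\zeta^{-m}=\eta_m+\eta_{-m}$. So the inner sum is
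$\beta^0_{1,0}(M)$. Multiplying by
$1/(x^2)_\infty=\sum_{k\ge0}x^{2k}/(p)_k$ and comparing coefficients proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-4}]
Let $W$ be the left side of \eqref{multisum}. Put $M_r=2L_r+d$ and
$h=\ell_{2n}$. Then $\ell_r=(M_r-M_{r+1})/2$ for $r<2n$,
$M_{2n}=i+3j+3k+2h$, and
\[
 Q_n+R_{n,b}=\frac12\sum_{r=1}^{2n}M_r^2+\sum_{r=2n+1-b}^{2n}M_r
 +2(ih+i+j+2k).
\]
Therefore
\[
 W=\sum_{M_1,\dots,M_{2n}\ge0}
 \frac{q^{(M_1^2+\dots+M_{2n}^2)/2+M_{2n+1-b}+\dots+M_{2n}}}
 {\prod_{r=1}^{2n-1}(p)_{(M_r-M_{r+1})/2}}\,B(M_{2n}).
\]
Let $X=S_0^{\,2n-b}S_1^{\,b}B$. Then $X(N)$ is the same sum with the extra
factor $1/(p)_{(N-M_1)/2}$. By dominated convergence,
$X(N)+X(N+1)\to W/(p)_\infty$ as $N\to\infty$.

On the other hand, Lemmas~\ref{lem-seed} and \ref{lem-chain} give
\[
 X=S_0^{\,2n-b}S_1^{\,b+1}\beta^1_{1,0}
 =S_0^{\,2n-b}\beta^1_{b+2,b+1}
 =S_0^{\,2n-b}\beta^0_{b+2,b+1}
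 =\beta^0_{2n+2,b+1}.
\]
Since $T_0(N,m)+T_0(N+1,m)\to1/(p)_\infty^2$ for every $m$, we conclude that
\[
 W=\frac1{(p)_\infty}\sum_{m\in\Z}\eta_m\,q^{(n+1)m^2+(b+1)m}
 =\frac{\mathcal Q(q^{n+b+2};q^{6n+6})}{(q^2;q^2)_\infty},
\]
where the last step is \eqref{quintuple}.
\end{proof}

\end{document}
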